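\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,boxed,vlined]{algorithm2e}
\DontPrintSemicolon
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\tO}{\tilde{O}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\xs}{x^{\star}}

\title{A Short Proof for Massively Parallel Weighted $b$-Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghaffari, Grunau and Mitrovi\'c [SPAA'22] showed that a $(1+\eps)$ approximation of maximum weight $b$-matching can be computed in $O(\log\log\bar d)$ massively parallel rounds with near-linear memory per machine, where $\bar d$ is the average degree. This paper gives a short, self-contained proof of their theorem. A constant approximation is obtained by letting each machine solve a least-squares problem, and a maximum principle shows that the machines agree. A single quadratic potential then improves the ratio to $1+\eps$, directly in weighted non-bipartite graphs and without augmenting walks. The dependence of the round complexity on $1/\eps$ drops from doubly exponential to cubic.
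\end{abstract}

\section{Introduction}

Matching is one of the basic problems for which massively parallel algorithms are exponentially faster than the known distributed ones. Ghaffari, Grunau and Mitrovi\'c~\cite{GGM22} extended this speedup to weighted $b$-matching, where each vertex $v$ may be incident to up to $b_v$ chosen edges. Their proof is long, and it builds on two earlier frameworks for finding augmentations. In this paper we prove the same theorem by a more direct route. We describe the model and the earlier work first, and then the result and the ideas behind its proof.

\subsection{Massively Parallel Computation Model}

In the Massively Parallel Computation (MPC) model~\cite{KSV10,GSZ11}, the $m$ edges of an $n$-vertex graph are spread arbitrarily over a number of machines. Each machine stores at most $S$ words of $O(\log n)$ bits. The bound $S$ is the \emph{local memory}, and its total over all machines is the \emph{global memory}. In a round, every machine computes on its own data and then sends and receives at most $S$ words. Only rounds are counted. We work in the near-linear regime $S=\tO(n)$. A $b$-matching can have far more than $n$ edges, so even the output need not fit on one machine.

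\subsection{State of the art}

For $1$-matching, Czumaj et al.~\cite{CLM18} obtained $O((\log\log n)^2)$ rounds by partitioning the vertices at random. This was improved to $O(\log\log n)$ by Assadi et al.~\cite{ABBMS19} and Ghaffari et al.~\cite{GGKMR18}, and extended to weights by Gamlath et al.~\cite{GKMS19}. Ghaffari, Jin and Nilis~\cite{GJN20} reached $O(\log\log\bar d)$ rounds for weighted vertex cover.

The proof for $b$-matching in~\cite{GGM22} has three stages. The first gives a constant approximation. It couples a doubling process with its sampled version, using random thresholds and an induction on three error terms. The second adapts the layered graphs of McGregor~\cite{McG05} to get a $(1+\eps)$ approximation without weights. The third adapts the weighted layered graphs of~\cite{GKMS19}, decomposes the walks found there, and resolves conflicts between them. The result takes $\exp(2^{O(1/\eps)})\cdot\log\log\bar d$ rounds.

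For $1$-matching in general graphs, a polynomial dependence on $1/\eps$ is known from augmenting-path and blossom methods~\cite{FMU22,HS23}. Recent semi-streaming algorithms of Terao~\cite{Ter26} and Chen~\cite{Che26} use prices and first-order steps instead, and Chen obtains $O(\eps^{-2}\log W)$ passes for weights in $[1,W]$. For weighted $b$-matching in bipartite graphs, see also~\cite{DG26}. We know of no other proof of the theorem of~\cite{GGM22}.

\subsection{Our Contribution}

We prove the following form of that theorem. It includes every constant $\eps$, as well as the streaming statement of~\cite{GGM22}.\footnote{For $\eps<1/\log n$ the bounds stated in~\cite{GGM22} are trivial: they allow more than $2^{n^2}$ rounds or passes, which is enough to try every edge set.}

\begin{theorem}\label{thm:main}
Let $1/\log n\le\eps\le1$. There is a randomized MPC algorithm that, with high probability, computes a $(1+\eps)$ approximation of maximum weight $b$-matching in $O(\eps^{-3}\log\log\bar d)$ rounds, with $\tO(n)$ local memory and $\tO(m+n)$ global memory. There is also a deterministic streaming algorithm with the same approximation that makes $O(\eps^{-3})$ passes and uses $\tO(\sum_v b_v)$ memory.
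\end{theorem}

The proof relies on three standard facts: a Chernoff bound, constant-round sorting, and Edmonds' description of the $b$-matching polytope. It uses no earlier parallel or streaming matching algorithm.

\subsection{Method Overview}

\paragraph{$\Theta(1)$ approximation (Section~\ref{sec:constant}).}
We increase a fractional solution in phases. In a phase, each vertex $v$ announces a level $y_v$, and each remaining edge $uv$ grows in proportion to $(1-y_u-y_v)_+$. We want levels that predict the relative loads they produce. Such levels minimize a sum of squares. They are also stable: any two approximate solutions are close in \emph{every} coordinate. So if machines solve the problem on random pieces of the graph, one Chernoff bound shows that they all find nearly the same levels. This replaces the round-by-round coupling in~\cite{GGM22}.

Random vertex partitioning is from~\cite{CLM18}. Loose edges, and counting them by charging each to one endpoint, are adapted from~\cite{GJN20,GGM22}. The closest precedent for our levels is the edge degree constrained subgraph~\cite{BS15}, of which they are a smooth fractional analogue. Assadi et al.~\cite{ABBMS19} proved that its degrees are robust to vertex sampling, and based their MPC algorithm on this. The reduction from weights to geometric weight classes is standard~\cite{LPR09,CS14}.

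\paragraph{$(1+\eps)$ approximation (Section~\ref{sec:boost}).}
A $C$-approximate solution multiplied by $C$ is at least as valuable as the optimum, but it is infeasible. We compute $O(\eps^{-3})$ such solutions, each for weights reduced by the congestion that the previous ones caused. A quadratic potential shows that their average nearly satisfies the budgets, and nearly satisfies the odd-set constraints on vertices of small budget. Scaling down by $1-O(\eps)$ takes care of all constraints. We then cancel even cycles until the fractional edges fit on one machine. This replaces the second and third stages of~\cite{GGM22}.

The potential argument is the drift-plus-penalty method of queueing theory~\cite{TE92,Nee10}, and scaling up an approximate oracle is familiar from online learning~\cite{KKL09}. Ahn and Guha~\cite{AG14,AG18} approximate $b$-matchings using prices, restrict attention to small odd sets, and give vertices one price per weight level. The closest work in spirit is~\cite{Che26,Ter26}, and a quadratic potential also appears in~\cite{FHM26}. The observation that tiny edge values barely affect small odd sets is known, see e.g.~\cite{ABD22}, and so is cycle cancelling~\cite{AS04}. What this paper adds is the maximum-principle analysis, and one potential that handles weights, budgets and odd sets together in $\tO(n)$ local memory.

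\section{Preliminaries}

As in~\cite{GGM22}, the graph $G=(V,E)$ is simple. Its average degree is $\bar d=2m/n$, and $\log\log\bar d$ is read as at least $1$. We may assume that $n$ is large and that the budgets are integers with $1\le b_v\le n$. We may also assume that the weights $w_e$ are positive integers of $O(\log n)$ bits. Indeed, rounding them down to multiples of $\eps\max_e w_e/m$ and deleting edges of weight zero loses at most an $\eps$ fraction of the optimum.

Let $E(v)$ be the set of edges at $v$, and let $t_+=\max(t,0)$. For $x\in\mathbb R^E$ and $F\subseteq E$, write $x(F)=\sum_{e\in F}x_e$. The \emph{load} of $v$ is $x(v)=x(E(v))$. We identify edge sets with their indicator vectors.

\begin{definition}[$b$-matching]
A \emph{fractional $b$-matching} is a vector $x\in[0,1]^E$ with $x(v)\le b_v$ for all $v$. It is a \emph{$b$-matching} if it is integral. The largest weight $w\cdot x$ of a $b$-matching is denoted by $\OPT$.
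\end{definition}

\begin{theorem}[Edmonds; see {\cite[Chapter 33]{Sch03}}]\label{thm:edmonds}
A fractional $b$-matching $x$ is a convex combination of $b$-matchings if and only if
\[
x(E[U]\cup F)\le\Big\lfloor\tfrac12\big(b(U)+|F|\big)\Big\rfloor
\]
for every nonempty $U\subseteq V$ and every set $F$ of edges with exactly one endpoint in $U$. Here $E[U]$ is the set of edges inside $U$, and $b(U)=\sum_{v\in U}b_v$.
\end{theorem}

\begin{theorem}[Chernoff bound]\label{thm:chernoff}
Let $Z$ be a sum of independent random variables in $[0,\alpha]$ with $\mathbb E[Z]\le\mu$. For $0<\delta\le1$, we have $\Pr[\,|Z-\mathbb E[Z]|>\delta\mu\,]\le2\exp(-\delta^2\mu/(3\alpha))$.
\end{theorem}

In this paper, \emph{with high probability} means with probability $1-n^{-\omega(1)}$, so union bounds over polynomially many events are free.

Sorting, prefix sums and broadcasting take $O(1)$ MPC rounds~\cite{GSZ11}. A vertex has fewer than $n$ edges. Hence, in $O(1)$ rounds, every vertex can gather its edges on one machine, compute any function of them, and report back to each edge. All our local computations take polynomial time, since maximum weight $b$-matching does~\cite{Sch03}.

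\section{$\Theta(1)$ Approximation of Fractional $b$-Matchings}\label{sec:constant}

This section proves the following theorem. Throughout the paper, $C=400$.

\begin{theorem}\label{thm:oracle}
Let $g\in\mathbb Q^E$ have entries of either sign, with numerators and denominators of $O(\log n)$ bits. With high probability, in $O(\log\log\bar d)$ rounds with $\tO(n)$ local and $\tO(m+n)$ global memory, one can compute a fractional $b$-matching $s$ such that $C\,g\cdot s\ge g\cdot\xs$ for every fractional $b$-matching $\xs$.
\end{theorem}

\subsection{Outline}

We ignore $g$ until Section~\ref{sec:together}. Starting from $x=0$, we only increase $x$. Let $a_v=x(v)/b_v$ be the relative load of $v$. We maintain the invariant
\begin{equation}\label{eq:invariant}
x_e\le2\ \text{ for all } e,\qquad a_v\le2\ \text{ for all } v,
\end{equation}
which says that $x/2$ is a fractional $b$-matching.

\begin{definition}[Loose edge]
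An edge $e=uv$ is \emph{loose} if $x_e<1/2$ and $a_u+a_v<1/4$.
\end{definition}

\begin{lemma}\label{lem:tight}
If no edge is loose, then $\xs(E)\le10\,x(E)$ for every fractional $b$-matching $\xs$.
\end{lemma}
\begin{proof}
Every edge $e=uv$ has $1\le2x_e+4a_u+4a_v$. Multiplying by $\xs_e$ and summing gives $\xs(E)\le2x(E)+4\sum_va_vb_v=10\,x(E)$.
\end{proof}

An edge that stops being loose never becomes loose again. Fix a vector $x$ satisfying~\eqref{eq:invariant}, let $L$ be its set of loose edges, and write $|L|=nd$. We will show that, if $d\ge\log^8n$, then $O(1)$ rounds reduce $d$ to at most $d^{3/4}$.

\subsection{Idealized Process}

Given coefficients $c\in[0,n]^L$ and levels $y\in\mathbb R_{\ge0}^V$, imagine adding $c_{uv}(1-y_u-y_v)_+$ to each loose edge $uv$. The relative load of $v$ would become
\[
\ell^c_v(y)=a_v+\frac1{b_v}\sum_{u:\,uv\in L}c_{uv}(1-y_u-y_v)_+ .
\]

\begin{definition}[Balanced levels]
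A vector $y\in\mathbb R_{\ge0}^V$ is \emph{$\delta$-balanced for $c$} if $|\ell^c_v(y)-y_v|\le\delta$ for all $v$.
\end{definition}

Fix $\xi=1/64$. If $y$ is $\xi$-balanced for $c$, then
\begin{equation}\label{eq:two}
\ell^c_v(y)\le2\quad\text{for all } v .
\end{equation}
Indeed, if $y_v\ge1$ then $\ell^c_v(y)=a_v$, and otherwise $\ell^c_v(y)<1+\xi$.

\begin{lemma}[Existence]\label{lem:exist}
A $\xi$-balanced vector exists, and it can be found in polynomial time and linear space.
\end{lemma}
\begin{proof}
Let $\Phi(y)=\sum_vb_v(y_v-a_v)^2+\sum_{uv\in L}c_{uv}(1-y_u-y_v)_+^2$. Its partial derivative in $y_v$ is $2b_v(y_v-\ell^c_v(y))$, which is $2n^2$-Lipschitz in $y_v$. Let $\sigma$ be the largest power of two that is at most $\xi/n^2$. Start from $y=0$. While some $v$ has $|\ell^c_v(y)-y_v|>\xi$, move $y_v$ by $\sigma$ towards $\ell^c_v(y)$. This keeps $y\ge0$ and lowers $\Phi$ by at least $2\xi\sigma-n^2\sigma^2\ge\xi\sigma$. Since $\Phi\ge0$ and $\Phi(0)=O(n^3)$, the process stops after polynomially many moves.
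\end{proof}

\begin{lemma}[Maximum principle]\label{lem:max}
If $y$ is $\delta$-balanced and $y'$ is $\delta'$-balanced for the same $c$, then $\|y-y'\|_\infty\le\delta+\delta'$.
\end{lemma}
\begin{proof}
Let $v$ maximize $|y_v-y'_v|$, and assume by symmetry that $y_v\ge y'_v$. Then $y_u+y_v\ge y'_u+y'_v$ for every $u$, and so $\ell^c_v(y)\le\ell^c_v(y')$. Hence $y_v-\delta\le y'_v+\delta'$.
\end{proof}

\subsection{MPC Simulation}

Algorithm~\ref{alg:phase} splits $L$ into $k$ random parts. It finds balanced levels for each part, with the coefficients multiplied by $k$ to make up for the missing edges.

\begin{algorithm}[ht]
Let $k=\lceil\sqrt d\,\rceil$, and let $D$ be the power of two with $d^{3/4}\le D<2d^{3/4}$.\;
For $uv\in L$, let $c_{uv}=\min(1,\,b_u/D,\,b_v/D)$.\;
Each vertex $v$ picks an independent uniform label $h(v)\in\mathbb Z_k$.\;
\For{each $j\in\mathbb Z_k$ in parallel}{
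Let $L_j=\{uv\in L: h(u)+h(v)=j\}$. Let $c^j$ equal $kc$ on $L_j$ and $0$ elsewhere.\;
Compute a vector $y^j$ that is $\xi$-balanced for $c^j$.\;
Increase $x_{uv}$ by $c_{uv}(1-y^j_u-y^j_v)_+$ for every $uv\in L_j$.\;
}
\caption{One phase, for $d\ge\log^8n$. The values $a_v$ are those at the start of the phase.\label{alg:phase}}
\end{algorithm}

\begin{lemma}\label{lem:progress}
A phase preserves~\eqref{eq:invariant}. With high probability, it leaves at most $nd^{3/4}$ loose edges.
\end{lemma}
\begin{proof}
Write $\ell$ for $\ell^c$ and $\ell^j$ for $\ell^{c^j}$. The new relative load of $v$ is
\[
a'_v=\frac1k\sum_{j}\ell^j_v(y^j),
\]
which is at most $2$ by~\eqref{eq:two}. Only loose edges grow, each by at most $1$. So~\eqref{eq:invariant} is preserved.

Before the labels are drawn, fix a vector $y$ that is $\xi$-balanced for $c$. Consider any $v$ and $j$, and condition on $h(v)$. The loose edges at $v$ then lie in $L_j$ independently, each with probability $1/k$. So $\ell^j_v(y)-a_v$ is a sum of independent terms in $[0,k/D]$, with mean $\ell_v(y)-a_v\le2$. We have $k/D\le2d^{-1/4}\le2/\log^2n$. By Theorem~\ref{thm:chernoff}, with high probability $|\ell^j_v(y)-\ell_v(y)|\le\xi$ for all $v$ and $j$.

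In that case $y$ is $2\xi$-balanced for every $c^j$, and Lemma~\ref{lem:max} gives $\|y^j-y\|_\infty\le3\xi$. For any $i$ and $j$ we therefore have $\ell^i_v(y^i)\ge y^i_v-\xi\ge y^j_v-7\xi$. Averaging over $i$ shows that $y^j_v\le a'_v+7\xi$.

Now suppose that $e=uv\in L_j$ is still loose after the phase. Then $y^j_u+y^j_v<1/4+14\xi<1/2$, so $x_e$ grew by more than $c_e/2$. Since $x_e$ is still below $1/2$, we have $c_e<1$. Thus $c_e=b_v/D$ for an endpoint $v$, to which we charge $e$. A charged vertex $v$ has load below $b_v/4$, and each edge charged to it contributes more than $b_v/(2D)$. So fewer than $D/2<d^{3/4}$ edges are charged to any vertex.
\end{proof}

\begin{lemma}\label{lem:memory}
With high probability, a phase runs in $O(1)$ rounds with $\tO(n)$ local and $\tO(m+n)$ global memory.
\end{lemma}
\begin{proof}
Let $V_i$ be the set of vertices with label $i$. For each unordered pair $\{i,i'\}$, with $i=i'$ allowed, one machine receives the loose edges between $V_i$ and $V_{i'}$, together with $a$ and $b$ on $V_i\cup V_{i'}$. For fixed $j$, the pairs with $i+i'=j$ split $(V,L_j)$ into vertex-disjoint pieces. So each machine can compute its part of $y^j$ alone, by Lemma~\ref{lem:exist}.

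Let $d_v$ be the degree of $v$ in $L$. We apply Theorem~\ref{thm:chernoff} twice with $\delta=1$. With high probability, every $v$ has at most $2(d_v/k+\log^2n)$ loose edges going to each $V_{i'}$. Also $\sum_{v\in V_i}d_v\le4nk$ for each $i$, by taking $\alpha=n$ and $\mu=2nk$ and using $k\ge\log^4n$. Hence each machine receives at most $8n+2n\log^2n$ edges. There are at most $k^2\le4d$ such machines.
\end{proof}

\subsection{Putting Everything Together}\label{sec:together}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
\emph{Unit weights.} Run phases until fewer than $n\log^8n$ edges are loose. By Lemmas~\ref{lem:progress} and~\ref{lem:memory}, this takes $O(\log\log\bar d)$ rounds. One machine then scans the loose edges and adds $1/2$ to each edge that is still loose when it is reached. This preserves~\eqref{eq:invariant} and leaves no loose edge. By Lemma~\ref{lem:tight}, $x/2$ is a $20$-approximate fractional $b$-matching for unit weights.

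\emph{General $g$.} Delete the edges with $g_e\le0$, and round the other values down to powers of five, denoted $\hat g_e$. The classes $E_j=\{e:\hat g_e=5^j\}$ have indices in a range of length $O(\log n)$. In parallel, compute a $20$-approximation $s^j$ for unit weights on each $(V,E_j)$. Let $\bar s=\sum_js^j$ and $W=\hat g\cdot\bar s$. Then $W\ge\sum_j5^j\xs(E_j)/20\ge g\cdot\xs/100$.

Say that $v$ \emph{rejects} class $j$ if $\sum_{i>j}s^i(v)>b_v$. Set to zero every edge whose class is rejected by one of its endpoints. The load of $v$ is now at most $2b_v$: at most $b_v$ from the lightest class that it does not reject, and at most $b_v$ from all heavier classes together.

To bound the loss, let $W_v=\sum_{e\in E(v)}\hat g_e\bar s_e$, so that $\sum_vW_v=2W$. If $J$ is the heaviest class that $v$ rejects, then $W_v\ge5^{J+1}b_v$. The weight that $v$ rejects is at most $\sum_{j\le J}5^jb_v\le5^{J+1}b_v/4\le W_v/4$. So weight at least $W/2$ survives. Halving the surviving vector gives a fractional $b$-matching $s$ with $g\cdot s\ge W/4\ge g\cdot\xs/400$.
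\end{proof}

Since $D$ and $\sigma$ are powers of two, the entries of $s$ are dyadic rationals of $O(\log n)$ bits.

\section{$(1+\eps)$ Approximation of Weighted $b$-Matchings}\label{sec:boost}

In this section $\eps\le1/4$, and $1/\eps$ is an integer of size $O(\log n)$. We prove the following deterministic reduction.

\begin{theorem}\label{thm:boost}
A $b$-matching of weight at least $(1-3\eps)\OPT$ can be computed with $O(\eps^{-3})$ calls to the algorithm of Theorem~\ref{thm:oracle} and $O(\eps^{-3}+\log\log\bar d)$ further rounds, using $\tO(n)$ local and $\tO(m+n)$ global memory.
\end{theorem}

Section~\ref{sec:potential} finds a heavy vector that is nearly feasible. Section~\ref{sec:polytope} turns it into a convex combination of $b$-matchings, and Section~\ref{sec:mpc} extracts one $b$-matching from it.

\subsection{Preliminaries}

\begin{definition}[Small vertices, admissible sets]
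A vertex $v$ is \emph{small} if $b_v<1/\eps$. An edge is \emph{small} if it has a small endpoint. An edge set is \emph{admissible} if it has at most $b_v$ edges at every small vertex $v$.
\end{definition}

\begin{definition}[Load above a threshold]
For $\tau>0$, let $x(v,\tau)$ be the sum of $x_e$ over the edges $e\in E(v)$ with $w_e\ge\tau$.
\end{definition}

Note that $\int_0^\infty x(v,\tau)\,d\tau=\sum_{e\in E(v)}w_ex_e$. Summing over $v$ gives $2\,w\cdot x$.

\subsection{Finding a nearly feasible solution}\label{sec:potential}

Algorithm~\ref{alg:boost} accumulates a vector $X$. After $t$ iterations, we would like $X$ to resemble a sum of $t$ many $b$-matchings in two ways. Its loads should be at most $tb_v$, and it should be close to a sum $R$ of $t$ admissible sets. We measure the failure of these two conditions by
\[
\Delta_v(\tau)=\big(X(v,\tau)-tb_v\big)_+,\qquad \Delta_e=X_e-R_e,
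\]
and combine them in the potential
\[
\Pi_t=\sum_ew_e\Delta_e^2+\sum_v\frac1{b_v}\int_0^\infty\Delta_v(\tau)^2\,d\tau .
\]
The price $p$ in the algorithm is half the gradient of $\Pi_t$ with respect to $X$.

\begin{algorithm}[ht]
Let $\Lambda=6C/\eps$, $T=2(\Lambda+3C)/\eps^2$, and $X=R=0$.\;
\For{$t=0,1,\ldots,T-1$}{
For every edge $e$, let $p_e=w_e\Delta_e+\sum_{v\in e}\frac1{b_v}\int_0^{w_e}\Delta_v(\tau)\,d\tau$.\;
Obtain $s$ from Theorem~\ref{thm:oracle} with $g=\Lambda w-2p$. Add $z=Cs$ to $X$.\;
Find an admissible set $r$ that minimizes $\sum_ew_e(X_e-R_e-r_e)^2$. Add $r$ to $R$.\label{line:r}\;
}
\Return $x=X/T$ and $q=R/T$.\;
\caption{Improving the approximation.\label{alg:boost}}
\end{algorithm}

\begin{lemma}\label{lem:potential}
The output of Algorithm~\ref{alg:boost} satisfies
\begin{equation}\label{eq:penalty}
w\cdot x-\frac2{\eps^2}\bigg(\sum_ew_e(x_e-q_e)^2+\sum_v\frac1{b_v}\int_0^\infty\big(x(v,\tau)-b_v\big)_+^2\,d\tau\bigg)\ \ge\ (1-\eps)\OPT .
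\end{equation}
\end{lemma}
\begin{proof}
Let $\xs$ be a maximum weight $b$-matching, and consider iteration $t$. Since $\xs$ is admissible, it is a candidate for $r$. Since $\xs(v,\tau)\le b_v$, the new value of $\Delta_v(\tau)$ is at most $|\Delta_v(\tau)+z(v,\tau)-\xs(v,\tau)|$. Therefore
\[
\Pi_{t+1}\le\sum_ew_e(\Delta_e+z_e-\xs_e)^2+\sum_v\frac1{b_v}\int_0^\infty\big(\Delta_v(\tau)+z(v,\tau)-\xs(v,\tau)\big)^2d\tau .
\]
Expand the squares. The terms $\Delta^2$ sum to $\Pi_t$, and the cross terms sum to $2p\cdot(z-\xs)$. For the remaining terms, $0\le z_e\le C$ and $z(v)\le Cb_v$ give
\[
(z_e-\xs_e)^2\le Cz_e+\xs_e,\qquad \frac{(z(v,\tau)-\xs(v,\tau))^2}{b_v}\le Cz(v,\tau)+\xs(v,\tau).
\]
So these terms sum to at most $3C\,w\cdot z+3\,\OPT$. Theorem~\ref{thm:oracle} guarantees $g\cdot z\ge g\cdot\xs$, that is, $2p\cdot(z-\xs)\le\Lambda\,w\cdot(z-\xs)$. Altogether,
\[
\Pi_{t+1}\le\Pi_t+(\Lambda+3C)\,w\cdot z-(\Lambda-3)\OPT .
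\]
Sum over $t$, use $\Pi_0=0$, and divide by $(\Lambda+3C)T=\eps^2T^2/2$. This gives
\[
w\cdot x-\frac2{\eps^2}\cdot\frac{\Pi_T}{T^2}\ \ge\ \frac{\Lambda-3}{\Lambda+3C}\,\OPT\ \ge\ (1-\eps)\OPT ,
\]
and $\Pi_T/T^2$ is the expression in parentheses in~\eqref{eq:penalty}.
\end{proof}

\subsection{From nearly feasible to feasible}\label{sec:polytope}

Let $\kappa_e=(1-2\eps)(q_e+\eps^2)$ for small edges, and $\kappa_e=1$ for all other edges. Then $\eps^2/2\le\kappa_e\le1$. Define
\[
K=\{f\in\mathbb R^E:\ 0\le f_e\le\kappa_e\text{ for all } e,\quad f(v)\le(1-\eps)b_v\text{ for all } v\}.
\]

\begin{lemma}\label{lem:trim}
In $O(1)$ rounds, one can compute $f\in K$ with $f\le x$ and $w\cdot f\ge(1-3\eps)\OPT$.
\end{lemma}
\begin{proof}
Say that $v$ \emph{drops} $e\in E(v)$ if $x(v,w_e)>(1+\eps)b_v$. Let $\hat x_e=0$ if an endpoint drops $e$, and $\hat x_e=\min(x_e,q_e+\eps^2)$ otherwise. By considering the lightest edge that $v$ does not drop, we see that $\hat x(v)\le(1+\eps)b_v$. Hence $f=(1-2\eps)\hat x$ lies in $K$. It suffices to show that $w\cdot(x-\hat x)$ is at most the term subtracted in~\eqref{eq:penalty}, since then $w\cdot f\ge(1-2\eps)(1-\eps)\OPT$.

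Taking the minimum affects $e$ only if $x_e-q_e>\eps^2$. It then loses at most $w_e(x_e-q_e)\le w_e(x_e-q_e)^2/\eps^2$.

Next, let $\theta$ be the largest weight of an edge that $v$ drops. The edges dropped by $v$ contribute at most $\int_0^\theta x(v,\tau)\,d\tau$ to $w\cdot x$. For $\tau\le\theta$ we have $x(v,\tau)>(1+\eps)b_v$. So $x(v,\tau)-b_v$ exceeds both $\eps b_v$ and $\eps x(v,\tau)/2$, and thus
\[
x(v,\tau)\le\frac2{\eps^2}\cdot\frac{(x(v,\tau)-b_v)^2}{b_v}.
\]
Integrating over $\tau\le\theta$ and summing over $v$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem:odd}
Every $f\in K$ is a convex combination of $b$-matchings.
\end{lemma}
\begin{proof}
Take $U$ and $F$ as in Theorem~\ref{thm:edmonds}. Let $A=E[U]\cup F$ and $\beta=\lfloor(b(U)+|F|)/2\rfloor$, so that $2\beta\ge b(U)+|F|-1$. Every $f'\in[0,1]^E$ satisfies
\begin{equation}\label{eq:count}
2f'(A)\le\sum_{v\in U}f'(v)+|F| .
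\end{equation}
If $b(U)\ge1/\eps$, this gives $2f(A)\le(1-\eps)b(U)+|F|\le2\beta$.

Otherwise all vertices of $U$, and hence all edges of $A$, are small. By~\eqref{eq:count} and integrality, an admissible set has at most $\beta$ edges in $A$. As $q$ is an average of admissible sets, $q(A)\le\beta$. Moreover, $|U|\le b(U)<1/\eps$ implies $|A|\le|U|(|U|-1+|F|)\le2\beta/\eps$. Therefore
\[
f(A)\le(1-2\eps)\big(q(A)+\eps^2|A|\big)\le(1-2\eps)(1+2\eps)\beta\le\beta.\qedhere
\]
\end{proof}

\subsection{MPC implementation}\label{sec:mpc}

\begin{lemma}\label{lem:round}
Given $f\in K$, one can compute in $O(\log\log\bar d)$ rounds a $b$-matching that lies in the support of $f$ and has weight at least $w\cdot f$.
\end{lemma}
\begin{proof}
Call $e$ \emph{free} if $0<f_e<\kappa_e$. Along an even cycle of free edges, we can alternately raise and lower $f$ by a common amount until some edge stops being free. This keeps all loads, so $f$ stays in $K$. For one of the two directions, $w\cdot f$ does not decrease. A graph with $N$ vertices and at least $2N$ edges has a bipartite subgraph with at least $N$ edges, and hence an even cycle. So a machine holding free edges that span $N$ vertices can reduce their number below $2N$.

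Suppose there are $nd$ free edges with $d\ge2^{20}$, and let $k=\lceil\sqrt d\,\rceil$. Split $V$ arbitrarily into $k$ groups of at most $2n/k$ vertices. Sort the free edges by the pair of groups containing their endpoints, and cut the list of each pair into as few chunks of at most $n$ edges as possible. There are at most $k^2+d\le2k^2$ chunks, and each spans at most $4n/k$ vertices. Cancel cycles in all chunks in parallel. At most $16nk\le32n\sqrt d\le nd^{3/4}$ free edges remain. After $O(\log\log\bar d)$ repetitions, $O(n)$ edges are free.

Let $I=\{e:f_e=1\}$ and $J=\{e:0<f_e<1\}$. An edge of $J$ that is not free is small and has $f_e=\kappa_e\ge\eps^2/2$. A small vertex has at most $2/\eps^3$ such edges. So $|J|=O(n/\eps^3)=\tO(n)$, and one machine can compute a maximum weight $b'$-matching $M$ in $J$, where $b'_v=b_v-|I\cap E(v)|$. By Lemma~\ref{lem:odd}, $f$ is a convex combination of $b$-matchings. Each of them contains $I$ and is contained in $I\cup J$. Hence the $b$-matching $I\cup M$ has weight at least $w\cdot f$.
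\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boost}]
By Lemmas~\ref{lem:potential}, \ref{lem:trim} and~\ref{lem:round}, it remains to implement one of the $T=O(\eps^{-3})$ iterations of Algorithm~\ref{alg:boost} in $O(1)$ rounds plus one call. Each vertex computes its contribution to the prices from its own edges.

Line~\ref{line:r} asks for an admissible set of maximum total \emph{profit}, where the profit of $e$ is $w_e(2(X_e-R_e)-1)$. We use only edges of positive profit, and these have $X_e>1/2$. Those that are not small are unconstrained, so we take all of them. A small vertex $v$ has at most $2X(v)\le2CT/\eps$ edges of positive profit. So the small edges of positive profit number $O(n/\eps^4)=\tO(n)$. One machine solves the problem on them exactly, as a $b$-matching problem in which the vertices that are not small have budget $n$.

Finally, all numbers have $O(\log n)$ bits. The entries of $X$ are dyadic, and $g_{uv}$ is a dyadic number divided by $b_ub_v$. The entries of $f$ and $\kappa$ have a common polynomially bounded denominator, which cycle cancelling preserves.
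\end{proof}

\subsection{Streaming implementation}\label{sec:stream}

Let $B=\sum_vb_v$. We store the edges in the support of $X$, with their values in $X$ and $R$. The support of $R$ lies in that of $X$, so this determines $g_e$ whenever an edge $e$ arrives. In one pass, we greedily build a maximal $b$-matching $s^j$ in each class $E_j$ from the proof of Theorem~\ref{thm:oracle}. A maximal $b$-matching has no loose edge, so it is a $10$-approximation by Lemma~\ref{lem:tight}. Combining the classes as in that proof yields $s$ deterministically.

Each iteration thus takes one pass and adds $O(B\log n)$ edges to memory, for a total of $O(TB\log n)=\tO(B)$. Line~\ref{line:r} and Lemmas~\ref{lem:trim} and~\ref{lem:round} involve only stored edges. One initial pass finds $m$ and $\max_ew_e$, which are needed for rounding the weights.

\subsection{Proof of Theorem~\ref{thm:main}}

Round the weights and apply Theorem~\ref{thm:boost}, both with $1/\lceil8/\eps\rceil$ in place of $\eps$. The resulting $b$-matching has at least a $1-\eps/2\ge1/(1+\eps)$ fraction of the optimal weight. With high probability, all $O(\eps^{-3})$ calls to Theorem~\ref{thm:oracle} succeed, and each takes $O(\log\log\bar d)$ rounds with $\tO(n)$ local and $\tO(m+n)$ global memory. The streaming statement follows from Section~\ref{sec:stream}. \qed

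\end{document}
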